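\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gl}{\mathbb G_{m,\log}}
\newcommand{\Gt}{\overline{\mathbb G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cExt}{\mathcal Ext}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
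\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bM}{\mathbf M}
\newcommand{\QS}{Q^{(\Sigma)}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{GAGF for logarithmic abelian varieties\\ by Kan extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a simpler proof of the GAGF theorem of Kajiwara, Kato and Nakayama
for polarizable log abelian varieties. The inverse of the completion functor
is obtained as a left Kan extension from proper log spaces.
\end{abstract}

\section*{Contents}

\noindent\S\ref{s:state}. Statement of the theorem

\noindent\S\ref{s:log}. GAGF for proper log spaces

\noindent\S\ref{s:vor}. Voronoi cells, and biextensions over a log point

\noindent\S\ref{s:model}. The projective model

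\noindent\S\ref{s:I}. Algebraization of formal log abelian varieties, I

\noindent\S\ref{s:II}. Algebraization of formal log abelian varieties, II

\section*{Introduction}

Over a complete noetherian local ring with an fs log structure, completion
is an equivalence from polarizable log abelian varieties to polarizable
formal ones. This is Theorem 6.1 of Kajiwara--Kato--Nakayama \cite{KKN6}.
We reprove it in full (Theorem \ref{t:main}).

The proof in \cite{KKN6} reduces to a log regular base by means of local
moduli, algebraizes a model with a partial group law, and rebuilds the group
from it in the Kummer \'etale topology. It then uses Tate modules, Kummer flat
descent, and the theory over discrete valuation rings. Here the inverse
functor is given by one formula. To a formal object $(A_n)$ we attach the
sheafification of
$$U\longmapsto \varinjlim_{U\to Z}\ \varprojlim_n A_n(Z_n),$$
where $Z$ runs over the proper log spaces over the base. This construction
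is functorial and commutes with finite limits. Hence it carries along the
group law, all homomorphisms, and the two laws of the polarizing biextension.
A model is needed only to check that the result satisfies the axioms. None
of the tools just listed is used, nor is any theorem of
\cite{KKN4}, \cite{KKN5} or \cite{KKN6}. From the theory of log abelian
varieties we take only the foundational facts of \cite{KKN2} recalled in
Section \ref{s:state}.

Several ingredients are not new. Algebraizing a projective model is
Mumford's method (\cite{Mu}, \cite{FC}); it is applied to log abelian varieties
in \cite{Zh} and \cite{KKN6}. Our model is of the Voronoi type of \cite{AN},
and plays the role of the first standard model of \cite{KKN5}. Coverings by
proper models appear in \cite{KKN5} Section 11. The minimum function we use
is the tropical theta function (\cite{MZ}; see also \cite{BBHJ}). From
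\cite{KKN6} we borrow four ideas: treating $\Gm$ and $\Gl/\Gm$ separately,
finding the semiabelian part inside the model, proving its connectedness by
divisibility, and finding its torus part by (F3) below.

Sections \ref{s:log} and \ref{s:vor} are independent of each other and are
combined in Section \ref{s:model}. Section \ref{s:I} constructs the inverse
functor, and Section \ref{s:II} examines the fibers and concludes.

\section{Statement of the theorem}\label{s:state}

We fix notation, list the results we quote, and state the theorem.

\begin{para}
All log structures are fs. A sheaf over a log scheme $S$ is a sheaf on
$(\mathrm{fs}/S)_{\text{\'et}}$, and group schemes over $S$ carry the inverse
image log structure. We write $\bar M=M/\cO^\times$ and $\Gt=\Gl/\Gm$
additively, and $e\le e'$ means $e'-e\in\bar M$.

Let $\langle\ ,\ \rangle\colon X\times Y\to\Gt$ be a pairing of lattices. Let
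$\tilde Q=\cHom(X,\Gt)^{(Y)}$ be the sheaf of those $\xi$ such that, at each
geometric point and for each $x\in X$, we have
$\langle x,y\rangle\le\xi(x)\le\langle x,y'\rangle$ for some $y,y'\in Y$. Let
$\bar X,\bar Y$ be the quotient sheaves of $X,Y$ by the kernels of the
pairing, and put $Q=\tilde Q/\bar Y$.

In a log $1$-motif $\bM=[Y\to G_{\log}]$, the group $G$ is an extension of an
abelian scheme $B$ by a torus $T=\cHom(X,\Gm)$, and
$G_{\log}=G\times^TT_{\log}$ with $T_{\log}=\cHom(X,\Gl)$. The map
$Y\to G_{\log}/G$ is a pairing as above, and $G_{\log}^{(Y)}$ denotes the
inverse image of $\tilde Q$. A morphism $\lambda$ from $\bM$ to its dual
$\bM^*=[X\to G^*_{\log}]$ has an abelian part $\lambda_B\colon B\to B^*$, a
lattice part $\psi\colon Y\to X$, and a torus part, which is dual to a map
$\psi'\colon Y\to X$. It is a \emph{polarization} if $\lambda_B$ is a
polarization, $\psi=\psi'$ is injective with finite cokernel, and
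$\langle\psi y,y\rangle>0$ at every point for $y\ne0$. The form
$\langle\psi y,z\rangle$ is then symmetric.
\end{para}

\begin{para}
A \emph{log abelian variety} over $S$ (\cite{KKN2} Definition 4.1) is an abelian
sheaf $A$ with the following properties.

(A1) Each geometric fiber is $G_{\log}^{(Y)}/Y$ for a polarizable log $1$-motif.

(A2) \'Etale locally on $S$ there is an exact sequence $0\to G\to A\to Q\to0$,
where $G$ is semiabelian and $Q$ comes from an admissible pairing.

(A3) The zero section is represented by finite morphisms.

\noindent
About admissibility (\cite{KKN2} 7.1) we need only know that it holds when the
stalks of $\bar X\times\bar Y\to\Gt$ are pairings of polarizable log
$1$-motifs. We quote the following from \cite{KKN2}.

(F1) (Theorems 3.4, 4.6.) The functor $\bM\mapsto G_{\log}^{(Y)}/Y$ from
pointwise polarizable log $1$-motifs to log abelian varieties is an
equivalence over an artinian local base.

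(F2) (Theorem 7.6, 9.2, 9.3.) The pairing $\bar X\times\bar Y\to\Gt$ and the
sequence in (A2) are canonically determined by $A$.

(F3) (Theorem 7.3 (1).) Consider a nondegenerate admissible pairing over a log
point, and a commutative group scheme $H$. Then $\cHom(\tilde Q,H)=0$, and
pushing out $0\to T\to T_{\log}^{(Y)}\to\tilde Q\to0$ gives
$\cHom(T,H)\cong\cExt(\tilde Q,H)$.

(F4) (Theorem 7.4.) If $A=G_{\log}^{(Y)}/Y$ for a log $1$-motif with
nondegenerate admissible pairing, then $\cHom(A,\Gl)=0$ and
$\cExt(A,\Gl)=G^*_{\log}/X$.

By a \emph{biextension} we mean one of $(A,A)$ by $\Gl$. In the situation of
(F4), biextensions have no nontrivial automorphisms and correspond to
homomorphisms $A\to G^*_{\log}/X$. In particular each $\lambda\colon\bM\to\bM^*$
induces one. A \emph{polarization} of a log abelian variety is a symmetric
biextension which on each geometric fiber is induced by a polarization of the
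log $1$-motif (\cite{KKN5} Section 1).
\end{para}

\begin{para}
From now on, $(R,\fm)$ is a complete noetherian local ring, and $S$ is
$\Spec R$ with an fs log structure. Put $S_n=\Spec R/\fm^{n+1}$, with the
inverse image log structure, and $Z_n=Z\times_SS_n$. A \emph{formal} object is
a compatible system of objects over the $S_n$, for example $\hat Z=(Z_n)$.
A polarization of a formal log abelian variety $(A_n)$ is a compatible system
of polarizations of the $A_n$.
\end{para}

\begin{thm}\label{t:main}
The functor $A\mapsto\hat A$ is an equivalence from the category of polarizable
log abelian varieties over $S$ to that of polarizable formal log abelian
varieties. In both categories the morphisms are all homomorphisms.
\end{thm}

\section{GAGF for proper log spaces}\label{s:log}

This section contains three general lemmas, in which abelian varieties play
no part.

\begin{para}
Let $Z$ be a proper algebraic space over $R$. An open subspace containing
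$Z_0$ is all of $Z$. By \emph{classical GAGF} we mean the following facts
(\cite{EGA} III, Section 5; \cite{St} for algebraic spaces). Coherent sheaves
on $Z$, finite \'etale covers of $Z$, and morphisms from $Z$ to a separated
$R$-space of finite type are equivalent to their formal counterparts. A proper
formal scheme with a line bundle that is ample on the closed fiber comes from a
projective scheme. We also use proper base change in degree zero: an \'etale
sheaf of sets on $Z$ has the same sections over $Z$ and over $Z_0$.

Let $\cC$ be the category of proper algebraic spaces over $R$ endowed with an
fs log structure and a morphism to $S$ over $R$. We view its objects as
sheaves over $S$. It is closed under finite limits, since fs fiber products are
finite over the ordinary ones.

Call a sheaf $D$ \emph{combinatorial} if, for every strict $U'\to U$, its
restriction to the small \'etale site of $U'$ is the inverse image of its
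restriction to that of $U$. Examples are $\Gt$, $\tilde Q$, $Q$, and
$\Gt$-torsors over combinatorial sheaves.
\end{para}

\begin{lem}\label{l:sec}
Let $Z\in\cC$, let $D$ be a combinatorial sheaf over $Z$, and let $E\to D$ be a
torsor under a separated group algebraic space of finite type over $R$. Then
$D(Z)=D(Z_0)$ and $E(Z)=\varprojlim E(Z_n)$. The latter holds in particular if
$E$ is $\Gl$ or a log abelian variety over $S$.
\end{lem}

\begin{proof}
Proper base change gives $D(Z)=D(Z_n)$ for all $n$. The fiber of $E$ over an
element of $D(Z)$ is a separated algebraic space, strict and of finite type
over $Z$. Apply classical GAGF to its sections. For log abelian varieties use
(A2) and (F2).
\end{proof}

For $Z=S$, compare \cite{KKN7} 2.10. For the method of the next proof, compare
\cite{Wi}.

\begin{lem}\label{l:mor}
Let $Z,Z'$ be proper algebraic spaces over $R$ with fs log structures. Then
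$\Hom_R(Z,Z')=\varprojlim\Hom_R(Z_n,Z'_n)$.
\end{lem}

\begin{proof}
By classical GAGF, it suffices to algebraize uniquely a formal morphism between
two log structures $(M',\alpha')$ and $(M,\alpha)$ on $Z$. Let
$g\colon\bar M{}'\to\bar M$ be the induced map on $Z_0$. Near a geometric point
$z$ of $Z_0$, choose charts by the stalks $\bar M{}'_z$ and $\bar M_z$. For
$e\in\bar M{}'_z$, the elements $\alpha'(e)$ and $\alpha(ge)$ generate the same
ideal of the strict local ring modulo every $\fm^n$. By Krull's theorem they
generate the same ideal, so they have the same zeros near $z$. Applying this to
generators $e$, we see that $g_z$ extends to a unique germ of
$\cHom(\bar M{}',\bar M)$ on $Z$. By proper base change, $g$ extends uniquely
to $Z$.

The morphisms of log structures lifting $g$ are represented by a space affine
and of finite type over $Z$. Indeed, choose locally a chart $E\to M'$ and a
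lifting $c\colon E\to M$ of $g$. The space in question is the closed subspace of
$\cHom(E^{\gp},\Gm)$ given by the equations $u(e)\alpha(c(e))=\alpha'(e)$. Apply
classical GAGF to its sections.
\end{proof}

\begin{lem}\label{l:log}
Let $Z$ be a proper $R$-scheme with compatible fs log structures $M_n$ on the
$Z_n$. Let $\Phi$ be a fan in the sense of \cite{Ka} which is a finite union of
spectra of fs monoids. Suppose there is a strict map $Z_0\to\Phi$, that is, a
continuous map together with an isomorphism from the inverse image of $M_\Phi$
to $\bar M_0$. Then $(M_n)$ comes from an fs log structure on $Z$.
\end{lem}

\begin{proof}
We encode the log structure in coherent sheaves. (This is the idea of Tannaka
duality \cite{HR}, which we carry out by hand.) For $t\in\Phi$, let $E_t$ be the
stalk and $\Phi_t=\Spec E_t$ the set of generizations of $t$. For $e\in E_t$, let
$I_{t,e}\subset M_\Phi$ be the ideal of sections that are $\ge e$ at the points
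of $\Phi_t$. Let $J_t$ be the ideal of sections that are nonzero at the points
outside $\Phi_t$. These ideals are coherent, that is, generated on each $\Phi_u$
by their stalks at $u$. Indeed, write $\Phi_{u'}\subset\Phi_u$ as the zero set of
some $h\in E_u$. If $a\in E_u$ lies in one of the ideals at $u'$, then $a+kh$
lies in it at $u$ for large $k$. For $I_{t,e}$ this is because, by saturation,
inequalities can be tested at the points with stalk $\N$.

Let $I$ be a coherent ideal and $U\to\Phi$ a strict map. Let $\cO_U[I]$ be the
module generated by symbols $[m]$, for $m\in M_U$ lying over $I$, with relations
$[m'm]=\alpha(m')[m]$ for $m'\in M_U$. In a chart it is
$\cO_U\otimes_{\Z[E_u]}\Z[I_u]$. So it is of finite presentation and commutes
with strict base change. Classical GAGF turns the $\cO_{Z_n}[I]$ into coherent
sheaves $\cO_Z[I]$, with maps corresponding to inclusions and products of ideals.
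Let $Z(t)\subset Z$ be the open set where $\cO_Z[J_t]\to\cO_Z$ is surjective.

Cover $Z_0$ by affine open sets $\Spec C\subset Z$ on which the $M_n$ have
compatible charts by some $E_u$. Let $Z'$ be the sum of the $\Spec\hat C$, where
$\hat C$ is the $\fm$-adic completion. The map $Z'\to Z$ is flat and its image
contains $Z_0$, so it is faithfully flat. The charts give $Z'$ a log structure
and a strict map to $\Phi$, and $\cO_Z[I]$ pulls back to $\cO_{Z'}[I]$. Hence
$Z(t)$ and $\Phi_t$ have the same inverse image in $Z'$. The following statements
now hold because they hold on $Z'$.

(i) The $Z(t)$ cover $Z$, and $Z(t)\cap Z(u)$ is the union of the $Z(t')$ with
$t'\in\Phi_t\cap\Phi_u$.

(ii) On $Z(t)$, the sheaves $\cO_Z[I_{t,e}]$ are invertible and
$\cO_Z[I_{t,e}]\otimes\cO_Z[I_{t,e'}]\cong\cO_Z[I_{t,e+e'}]$. Thus the pairs
$(e,\text{a basis of }\cO_Z[I_{t,e}])$ form a prelog structure, locally
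isomorphic to $E_t\times\cO^\times$. Let $M(t)$ be the associated fs log
structure.

(iii) For $t'\in\Phi_t$, the inclusions $I_{t,e}\subset I_{t',e}$ induce an
isomorphism $M(t)|_{Z(t')}\to M(t')$.

These isomorphisms are transitive, so the $M(t)$ glue. On $Z_n$ the construction
gives back $M_n$.
\end{proof}

\section{Voronoi cells, and biextensions over a log point}\label{s:vor}

We exhaust $\tilde Q$ by cells, and use them to describe biextensions.

\begin{para}\label{setup}
Assume that $S$ has a chart $\cS\to M_S$, where $\cS$ is the stalk of $\bar M_S$
at the closed point. The case where $R$ is a field is allowed. Assume given a
pairing $X\times Y\to\cS^{\gp}$ and an injection $\phi\colon Y\to X$ with finite
cokernel such that
$$q(y,z):=\langle\phi y,z\rangle\text{ is symmetric, and }
q(y,y)\in\cS\smallsetminus\{0\}\text{ for }y\neq0.$$
For each $\nu\colon\cS\to\R_{\ge0}$ the form $\nu q$ is positive semidefinite, and
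it is definite for $\nu$ in the interior of the dual cone. By Cauchy--Schwarz,
the conditions $q(y,y)=0$, $\langle X,y\rangle=0$ and $\langle\phi y,Y\rangle=0$
are equivalent at any geometric point $s$. So the stalks $\bar X_s,\bar Y_s$
inherit data of the same kind. In particular the pairing is admissible.

We regard $(c,x)\in L:=\cS^{\gp}\oplus X$ as the function
$\xi\mapsto c+\xi(x)$ on $\cHom(X,\Gt)$. Put $f_y=(q(y,y),2\phi y)\in L$. Then
\begin{equation}\label{e:f}
f_{y+z}=f_y+f_z+2q(y,z),\qquad f_z(\xi+y)=f_{y+z}(\xi)-f_y(\xi).
\end{equation}
Let $F$ be the saturation in $L$ of the monoid generated by $\cS$ and all $f_y$.
It generates $L$, and the projection $L\to\cS^{\gp}$ sends
$F\smallsetminus\{0\}$ into $\cS\smallsetminus\{0\}$. Let
$V\subset\cHom(X,\Gt)$ be the subsheaf on which all $f_y$ are $\ge0$. Then $V-y$
is the subsheaf on which $f_y$ is the least of the $f_z$. We have
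$V\cap\bar Y=0$, because $f_{-y}(y)=-q(y,y)$.

A superscript $[N]$ indicates that $Y$ is replaced by $NY$. Thus $V^{[N]}$ is
defined by $Nq(y,y)+2\xi(\phi y)\ge0$ for $y\in Y$. Finally, $\QS$ denotes the
image of $V$ in $Q$, which makes sense by (2) below.
\end{para}

\begin{lem}\label{l:vor}
$(1)$ The monoid $F$ is finitely generated, and
$f_y\in F+(\cS\smallsetminus\{0\})$ for all but finitely many $y$.

$(2)$ $\tilde Q$ is the increasing union of the $V^{[N]}$.

$(3)$ $V$ and $\QS$ are combinatorial. For any $U\to Q$, the sheaf
$U\times_Q\QS$ is an algebraic space with fs log structure, proper over $U$.
\end{lem}

\begin{proof}
We use Dickson's lemma: a subset of $\N^k$ has finitely many minimal elements.

(1) Following Voronoi, call $y$ \emph{minimal} if no $y'\in y+2Y$ satisfies
$q(y',y')<q(y,y)$. Generators of $\Hom(\cS,\N)$ embed the ordered set $\cS$ in
some $\N^k$, and $y\mapsto q(y,y)$ has finite fibers. So only finitely many $y$
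are minimal. If $y$ is not minimal, take such a $y'$ and put $z=(y+y')/2$,
$w=(y-y')/2$. Then $4q(z,w)=q(y,y)-q(y',y')>0$ and $f_y=f_z+f_w+2q(z,w)$. Also
$q(z,z)$ and $q(w,w)$ are smaller than $q(y,y)$. By induction, $\cS$ and the
$f_y$ with $y$ minimal generate all the $f_y$. Both assertions follow.

(2) Let $\xi\in V^{[N]}$ and $x\in X$, and write $dx=\phi y$ with $d\ge1$. The
inequalities for $\pm y$ give $\pm\xi(x)\le\langle x,Ny\rangle$. So
$\xi\in\tilde Q$. Conversely, let $\xi\in\tilde Q(U)$, let $u$ be a geometric
point of $U$, and let $\nu_1,\dots,\nu_k$ generate $\Hom(\bar M_u,\N)$. By the
definition of $\tilde Q$, the linear form $\nu_i\xi\phi$ vanishes on the radical
of the integral form $q_i=\nu_iq$. So there is a constant $c$ with
$$|\nu_i\xi(\phi y)|\le c\sqrt{q_i(y,y)}\le c\,q_i(y,y)
\qquad\text{for all }i,y.$$
Hence $\xi\in V^{[N]}$ at $u$ for $N\ge2c$. A chart by $\bar M_u$ shows that
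all inequalities between elements of $L$ which hold for $\xi$ at $u$ hold on one
neighborhood of $u$. This proves (2) and the first assertion of (3).

(3) In the same notation, $\nu_if_y(\xi)\ge-c^2$. By Dickson's lemma there is a
finite set $K\subset Y$ such that, near $u$, each $f_y(\xi)$ is $\ge f_z(\xi)$ for
some $z\in K$. So there $U\times_Q\QS$ is the locus where the $f_z(\xi)$,
$z\in K$, have locally a least element. This is a log blow-up. Conclude by
\'etale descent.
\end{proof}

\begin{para}
Let $W\subset T_{\log}$ be the inverse image of $V$. It is a $T$-torsor over $V$,
represented by $\Spec(R\otimes_{\Z[\cS]}\Z[F])$ with chart $F$. Its \emph{vertex}
$v$ is the $T$-fixed closed point defined by $\fm$ and $F\smallsetminus\{0\}$,
with the induced log structure.

In Lemma \ref{l:vertex} (2), Lemma \ref{l:biext} and \ref{sigma}, $R$ is a field
and $\bM=[Y\to G_{\log}]$ is a log $1$-motif with the pairing of \ref{setup}.
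Put $\tilde A=G_{\log}^{(Y)}$ and $A=\tilde A/Y$, and let
$\rho\colon\tilde A\to B$ be the projection. The images in $\tilde Q$ of sections
$a,b$ of $\tilde A$ are denoted by $\xi,\eta$.
\end{para}

\begin{lem}\label{l:vertex}
$(1)$ The only $T$-stable open subset of $W$ containing $v$ is $W$.

$(2)$ Every morphism of sheaves of sets $\tilde A\to\Gt$ has the form
$a\mapsto c+\xi(x)$ for a unique $(c,x)\in L$.
\end{lem}

\begin{proof}
(1) The ring of $W$ is $X$-graded, with degree zero part $R$. The ideal of the
reduced complement is homogeneous and is not contained in the ideal of $v$. So it
contains a unit of $R$.

(2) A morphism from $\tilde A$ to a combinatorial sheaf is $G$-invariant, because
$G$ is strict and geometrically connected. So our morphism factors through
$\tilde Q$. Pull it back to $W$ and subtract its value at $v$, which lies in
$\bar M{}_v^{\gp}=L$. The zero locus of the difference is $W$ by (1). The same
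argument applies to each $V^{[N]}$. The resulting elements of $L$ agree, as one
sees at $v$, and Lemma \ref{l:vor} (2) concludes.
\end{proof}

\begin{lem}\label{l:biext}
Every biextension on $A$ is induced by a unique $\lambda\colon\bM\to\bM^*$.
\end{lem}

\begin{proof}
By (F4) it gives a homomorphism $\ell\colon\tilde A\to G^*_{\log}/X$ killing $Y$.
The quotient of the target by $G^*$ is combinatorial, so $\ell$ maps $G$ to
$G^*$. Let $\lambda\colon G_{\log}\to G^*_{\log}$ be the induced map, which is the
only candidate. Then $\ell-\lambda$ factors through $\tilde Q$. By (F3) for $H=X$
and $H=B^*$, it lifts to a homomorphism $\tilde Q\to\cHom(Y,\Gl)$.

Now every homomorphism $\tilde Q\to\Gl$ is zero. Indeed, by Lemma \ref{l:vertex}
it lifts $\xi\mapsto\xi(x)$ for some $x$. So it splits the pushout of
$T^{(Y)}_{\log}$ by $x$. By (F3) we get first $x=0$, and then that the
homomorphism is zero. Thus $\ell=\lambda$ modulo $X$, and $\lambda(Y)\subset X$.
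\end{proof}

\begin{para}\label{sigma}
We make the biextension $p$ induced by $\lambda$ explicit. A section of
$G^*_{\log}$ is locally an extension $E$ of $B$ by $\Gm$ with a lifting
$Y\to E_{\log}$ of $Y\to B$, and (F4) sends it to
$(E_{\log}\times_B\tilde A)/Y$. For the image of $x\in X$, the group $E$ is the
pushout of $G$ by $x$, and this extension of $A$ is split by the natural map
$\tilde A\to E_{\log}$. Hence, on $\tilde A\times\tilde A$, the torsor $p$ is
induced from the $\Gm$-torsor on $B\times B$ defined by $\lambda_B$. This gives a
section $\sigma_\lambda$ of $p/\Gm$ over $\tilde A\times\tilde A$, with
\begin{equation}\label{e:sigma}
\sigma_\lambda(a+y,b)=\sigma_\lambda(a,b)-\eta(\psi y),\qquad
\sigma_\lambda(a,b+y)=\sigma_\lambda(a,b)-\xi(\psi'y).
\end{equation}

We identify a $\Gm$-torsor with the line bundle of its functions of weight one.
(This fixes the sign in $\cExt(B,\Gm)=\mathrm{Pic}^0(B)$, in agreement with
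\cite{FC}.) For a section $\sigma$ of $p/\Gm$, let $\cO(\sigma)$ be the line bundle
of the $\Gm$-torsor lying over $\sigma$. If $\sigma'\le\sigma$, the structure map
$M\to\cO$ gives a map $\cO(\sigma')\to\cO(\sigma)$, which is invertible exactly
where $\sigma'=\sigma$. The restriction of $\cO(\sigma_\lambda)$ to the diagonal is
$\rho^*\cM$, where $\cM$ is the pullback of the Poincar\'e bundle by
$(1,\lambda_B)$. Recall that $\lambda_B$ is a polarization if and only if it is
symmetric and $\cM$ is ample.
\end{para}

\section{The projective model}\label{s:model}

Let $\cA=(A_n)$ be a formal log abelian variety with a polarization $\fp=(p_n)$.
We algebraize the part of $\cA$ lying over $\QS$.

\begin{para}\label{split}
By (F1), $A_n=\tilde A_n/Y$ for compatible log $1$-motifs $[Y\to G_{n,\log}]$.
After replacing $R$ by a finite \'etale local extension, $X$ and $Y$ are constant
and $S$ has a chart as in \ref{setup}. We then say that $\cA$ is \emph{split}, and
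we assume this until \ref{end}. The polarization of the geometric closed fiber
provides $\phi$. So Section \ref{s:vor} applies, and $Q$ is defined over all of
$S$.

Let $\tau$ be the $\Gt$-torsor on $Q\times Q$ whose pullback to
$\tilde Q\times\tilde Q$ has a section $\sigma$ with
\begin{equation}\label{e:tau}
\sigma(\xi+y,\eta)=\sigma(\xi,\eta)-\eta(\phi y),\qquad
\sigma(\xi,\eta+y)=\sigma(\xi,\eta)-\xi(\phi y).
\end{equation}
These rules are a descent datum: they depend only on the image of $y$ in $\bar Y$,
and they commute because $q$ is symmetric. By Lemma \ref{l:biext} and
\eqref{e:sigma}, $p_0/\Gm$ is the pullback of $\tau$. Put
$$\theta_y(\xi)=\sigma(\xi+y,\xi+y)=\sigma(\xi,\xi)-f_y(\xi),\qquad
\theta=\max_{y\in Y}\theta_y.$$
The maximum exists on the union of the $V-y$ and is $Y$-invariant. So $\theta$ is
a section of $\tau$ over the diagonal of $\QS$.
\end{para}

\begin{prop}\label{p:model}
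There is a projective $P\in\cC$ with $\hat P=(A_n\times_Q\QS)_n$. The line bundle
$\cO(\theta)$ on $P_0$ is ample.
\end{prop}

\begin{proof}
1. \emph{The formal scheme.} Let $\Sigma$ be the fan in $\Hom(L,\R)$ formed by the
$Y$-translates of the dual cone of $F$ and their faces. Let
$U_n(y)\subset\tilde A_n$ be the inverse image of $V-y$, and let $\tilde P_n$ be
the union of the $U_n(y)$. Each $U_n(y)$ is a translate of $G_n\times^TW_n$, so it
is affine and of finite type over $B_n$. Zariski locally on $B_n$, the sheaf
$\tilde P_n$ is the base change of the toric scheme of $\Sigma$ by
$B_n\to\Spec\Z[\cS]$. Thus it is a separated log scheme, and the $U_n(y)$ are open
in it.

By Lemma \ref{l:vor} (1), $U_n(0)$ meets only finitely many $U_n(y)$. In
particular $Y$ acts freely on the points of $\tilde P_n$. The identity
\begin{equation}\label{e:two}
f_{2y}=2f_y+2q(y,y)
\end{equation}
shows that $U_n(0)\cap U_n(2y)$ is empty for $y\ne0$. So $P'_n=\tilde P_n/2Y$ is a
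scheme of finite type. It is separated, because the graphs of the elements of $2Y$
form a locally finite family of closed subschemes.

The torus orbits occurring in $\tilde P_0$ correspond to the cones that meet the
open set
$\Omega=\{(\nu,\xi)\mid\nu>0\text{ on }\cS\smallsetminus\{0\}\}$ of $\Hom(L,\R)$.
On $\Omega$ the form $\nu q$ is definite, so $\Sigma$ covers $\Omega$ and is
locally finite there. These cones therefore have finite complete stars. Hence the
irreducible components of $\tilde P_0$ are proper over $B_0$. They are finite over
$P'_0$, and finitely many of them cover it. So $P'_0$ is proper.

2. \emph{Ampleness.} The schemes $P'_n$ have the same \'etale site. So $\theta$
defines a section of $p_n/\Gm$ on each of them, and compatible line bundles
$\cO(\theta)$. On $\tilde P_0$ we have $\cO(\theta_y)=\rho^*\cM_y$, where $\cM_y$ is
a translate of the ample bundle $\cM$. The map $\rho^*\cM_y\to\cO(\theta)$ is
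invertible exactly on $U_0(y)$, which is affine over $B_0$. Hence a section of
$\cM_y^{\otimes k}$ with affine nonvanishing locus gives a section of
$\cO(\theta)^{\otimes k}$ with affine nonvanishing locus, and these loci cover
$\tilde P_0$. So $\cO(\theta)$ is ample on each irreducible component of
$\tilde P_0$, and therefore on $P'_0$. Classical GAGF gives a projective scheme
$P'$.

3. \emph{The log structure.} If a point $(\nu,\xi)$ lies in a cone of $\Sigma$ and
in its translate by $2y$, then $\nu q(y,y)=0$ by \eqref{e:two}, so $y$ fixes this
point. Thus $2Y$ makes no identifications within a cone. The quotient by $2Y$ of
the Kato fan of $\Sigma$ is therefore a fan $\Phi$ covered by finitely many copies
of $\Spec F$, and $P'_0$ maps strictly to it. By Lemma \ref{l:log} the log
structure algebraizes. By Lemma \ref{l:mor}, so do the morphism to $S$ and the
action of $Y/2Y$. This action is free on the underlying scheme, since the fixed
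loci are closed and miss $P'_0$. Take $P=P'/(Y/2Y)$, with the log structure
obtained by \'etale descent.
\end{proof}

\section{Algebraization of formal log abelian varieties, I}\label{s:I}

We define the algebraization functor and apply it to $\cA$ and to $\fp$.

\begin{para}\label{kan}
For a formal sheaf $\cE=(E_n)$ and $Z\in\cC$, put $\cE(Z)=\varprojlim E_n(Z_n)$. Let
$\cE^{\alg}$ be the sheaf over $S$ associated with
$$U\longmapsto\varinjlim_{U\to Z,\ Z\in\cC}\cE(Z).$$
It has the following properties.

(K1) The functor $\cE\mapsto\cE^{\alg}$ commutes with finite limits. Indeed the
colimit is filtered, because $\cC$ is closed under finite limits.

(K2) For $Z\in\cC$ we have $\hat Z^{\alg}=Z$, by Lemma \ref{l:mor}. Every section of
$\cE^{\alg}$ factors locally through the map $Z\to\cE^{\alg}$ given by an element of
some $\cE(Z)$.

(K3) A morphism from $\cE^{\alg}$ to a sheaf $E'$ is the same as a family of maps
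$\cE(Z)\to E'(Z)$ natural in $Z$. There are also natural maps
$\cE^{\alg}|_{S_n}\to E_n$.

(K4) The functor commutes with a finite \'etale local base change $S'\to S$.
Indeed, if $U$ lies over $S'$, then $U\to Z$ factors canonically through
$Z\times_SS'$.
\end{para}

\begin{para}
Put $A=\cA^{\alg}$. It is an abelian sheaf. By (K3) and Lemma \ref{l:sec}, the maps
$\cA(Z)\to Q(Z_0)=Q(Z)$ define a homomorphism $\pi\colon A\to Q$.

Everything applies also to $\cA^{[N]}=(\tilde A_n/NY)$, polarized by the pullback
of $\fp$. This gives $A^{[N]}$ and $P^{[N]}$, and a homomorphism $A^{[N]}\to A$ over
$Q^{[N]}=\tilde Q/N\bar Y\to Q$.
\end{para}

\begin{prop}\label{p:A}
$(1)$ $P=A\times_Q\QS$.

$(2)$ The map $\pi$ is surjective, and $G:=\Ker\pi$ is a smooth separated group
scheme of finite type over $S$.

$(3)$ The maps $A|_{S_n}\to A_n$ are isomorphisms.
\end{prop}

\begin{proof}
(1) By (K1) and (K2), $P$ is a subsheaf of $A$. It lies over $\QS$ by Lemma
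\ref{l:sec}. Conversely, let $U\to Z\to A$ be as in (K2), and suppose that $U$ maps
into $\QS$. Then $U$ factors through $Z'=Z\times_Q\QS$, which lies in $\cC$ by Lemma
\ref{l:vor} (3). The map $\hat Z'\to\cA$ factors through $\hat P$, so $Z'\to A$
factors through $P$.

(2) Consider an affine $O$, strict \'etale over $P$, and a map $g\colon O\to W$
lifting $O\to Q$. Define
$$\gamma\colon T\times O\to W,\qquad(t,o)\mapsto t\,g(o).$$
This is the base change of $O\to V$ by $W\to V$. Over $S_n$, the map $O\to V$ is
the composite of a strict \'etale map $O_n\to U_n(0)$ and the $G_n$-torsor
$U_n(0)\to V$. So $\gamma$ is strict and smooth over every $S_n$. By the local
criterion of flatness, the open set on which $\gamma$ is strict and smooth contains
$T\times O_0$. It is $T$-stable. So after shrinking $O$ around $O_0$, the map
$\gamma$ is strict and smooth everywhere.

Since $V$ is combinatorial and $U_0(0)\to P_0$ is strict \'etale, every point of
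$U_0(0)$ comes from some such $O_0$. Hence these $O$ cover $P_0$, and so $P$. Also,
the image of some $\gamma$ contains $v$. That $\gamma$ is surjective by Lemma
\ref{l:vertex} (1), and so has sections \'etale locally. Thus the image of $\pi$
contains the image of $V$. The same statement for $A^{[N]}$ shows that it contains
the image of $V^{[N]}$. By Lemma \ref{l:vor} (2), $\pi$ is surjective.

By (1) we have $G\subset P$. Since $V\cap\bar Y=0$, the sheaf $G\times_PO$ is the
fiber of $\gamma$ over the unit section $S\to W$. So it is strict and smooth over
$S$, and affine of finite type over $O$. By descent, $G$ is a scheme which is strict
and smooth over $S$ and affine of finite type over $P$.

(3) This is a map of extensions of $Q$. By (1), both kernels are the fiber of
$P_n\to Q$ over zero.
\end{proof}

\begin{prop}\label{p:p}
There is a symmetric biextension $p$ on $A$ such that $\hat p\cong\fp$ and $p/\Gm$
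is the pullback of $\tau$.
\end{prop}

\begin{proof}
Regard $\fp$ as a formal sheaf over $\cA\times\cA$, and put
$H=(\hat{\Gl})^{\alg}$. By (K1), $\fp^{\alg}\to A\times A$ inherits an action of $H$
which is simply transitive on nonempty fibers. It also inherits the two
composition laws and the symmetry, with all their identities. (The symmetries of
the $p_n$ are compatible by (F4).) Suppose that $\fp^{\alg}\to A\times A$ is
surjective. Then $\fp^{\alg}$ is a symmetric biextension by $H$. Let $p$ be its
pushout by the map $H\to\Gl$ given by (K3) and Lemma \ref{l:sec}. The maps
$\fp^{\alg}|_{S_n}\to p_n$ and $\fp(Z)\to\tau(Z_0)=\tau(Z)$ then give the two required
isomorphisms.

To prove the surjectivity, let $a,b$ be sections of $A$. We work locally. Lift
$\pi a,\pi b$ to $\xi,\eta\in\tilde Q$, and choose an even $N$ with
$\xi,\eta,\xi+\eta\in V^{[N]}$. The map $\cA^{[N]}\to\cA$ is a $Y/NY$-torsor, and finite
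\'etale covers algebraize. So $A^{[N]}\to A$ is surjective by (K2). Lift $a,b$ to
$A^{[N]}$, and adjust the lifts by elements of $Y$ so that they lie over the classes
of $\xi,\eta$. They then give a section of
$$Z=\{(a',b')\in P^{[N]}\times P^{[N]}\mid a'+b'\in P^{[N]}\}.$$
This sheaf lies in $\cC$ by Proposition \ref{p:A} (1) and Lemma \ref{l:vor} (3).

As $N$ is even, $f_y/2\in L$ for $y\in NY$. Put $\mu=\min_{y\in NY}f_y/2$. By
\eqref{e:f} and \eqref{e:tau}, the expression
$$\sigma(\xi,\eta)+\mu(\xi)+\mu(\eta)-\mu(\xi+\eta)$$
is $NY$-invariant in each variable. So it is a section of $\tau$ over $Z$. It
reduces the pullback of $\fp$ to $\hat Z$ to a formal $\Gm$-torsor, which comes from
a $\Gm$-torsor $E$ on $Z$. The line $\mathbb P^1$, with its toric log structure, is a
$\Gm$-stable subsheaf of $\Gl$. Hence $Z'=E\times^{\Gm}\mathbb P^1$ is an object of
$\cC$ with a tautological element of $\fp(Z')$. This lifts $Z'\to A\times A$ to
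$\fp^{\alg}$. Since $Z'\to Z$ has local sections, $(a,b)$ lifts locally.
\end{proof}

\section{Algebraization of formal log abelian varieties, II}\label{s:II}

It remains to control the fibers over the nonclosed points. We keep the notation
of Section \ref{s:I}.

\begin{prop}\label{p:lav}
The sheaf $A$ is a log abelian variety, and $p$ is a polarization.
\end{prop}

\begin{proof}
1. \emph{The fibers of $G$ are connected.} The identity components form an open
subgroup $G^\circ$ (\cite{EGA} IV, 15.6.5). It contains the closed fiber by
Proposition \ref{p:A} (3). Let $s\to S$ be a strict point with algebraically closed
field, let $g\in G(s)$, and let $d\ge1$. Since $P$ is proper, $g$ factors through the
strict localization $U$ of $P$ at a point of $P_0$. Let $a\in A(U)$ be the
tautological section. Lift $\pi a$ to $\xi\in\tilde Q(U)$. Subtracting an element of
$Y$, we may assume $\xi|_s=0$.

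Let $U'\to U$ be the finite morphism obtained by extracting $d$-th roots of a chart.
Then $\xi=d\xi'$ for some $\xi'\in\tilde Q(U')$. As $U'$ is a finite sum of strictly
local schemes, the class of $\xi'$ lifts to $a'\in A(U')$. The section $a-da'$ lies in
$G$. It lies in $G^\circ$, because the closed points of $U'$ lie over $S_0$. After we
adjoin $d$-th roots to the log structure of $s$, which does not change $G(s)$, the map
$s\to U$ lifts to $U'$. There $\xi'=0$, so $a'|_s\in G(s)$ and
$g\in dG(s)+G^\circ(s)$. Thus the finite group $\pi_0(G_s)$ is divisible, hence
trivial.

2. \emph{The fibers of $A$ come from log $1$-motifs.} In this step and the next we
restrict to a geometric point $s=\Spec k$ of $S$. We use the notation of Section
\ref{s:vor} for the data $\bar X_s,\bar Y_s$; this does not change $\tilde Q$, $V$ or
$Q$ over $s$. By (F3), $\tilde A:=A\times_Q\tilde Q$ is the pushout of
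$T_{\log}^{(Y)}$ by a homomorphism $h\colon T\to G$. So we get a
$\Ker(h)$-invariant map $W\to P$.

Its restriction $v\to P$ is surjective on $\bar M{}^{\gp}$. Indeed, a local lifting of
$P\to Q$ to $\tilde Q$ pulls back to the tautological $X\to L=\bar M{}_v^{\gp}$, up to
an element of $Y$. Now for any $k$-algebra $k'$, an element $t\in T(k')$ acts
trivially on the scheme underlying $v_{k'}$, and multiplies the section $x\in X$ of
$M^{\gp}$ by $x(t)$. If $h(t)=0$, this action commutes with the map to $P$, so
$x(t)=1$ for all $x$. Hence $h$ is a closed immersion.

Put $B=G/T$, a smooth connected algebraic group. The $Y$-torsor
$\tilde P=P\times_Q\tilde Q$ over $P$ is covered by the open sets $U(y)$ lying over
the $V-y$. The open set $U(0)=G\times^TW$ contains the closed subscheme
$G\times^Tv$, which we identify with $B$ by the projection. This subscheme misses
$U(y)$ for $y\ne0$, since $f_y\ne0$ at $v$. So it is closed in $\tilde P$. Being
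quasi-compact, it is finite over $P$. Therefore $B$ is an abelian variety, $G$ is
semiabelian, and $\tilde A=G_{\log}^{(Y)}$. The kernel of $\tilde A\to A$ gives a log
$1$-motif $[Y\to G_{\log}]$ with the given pairing.

3. \emph{The fibers of $p$ are polarizations.} By Lemma \ref{l:biext}, $p$ is induced
by some $\lambda$. Let $\sigma'$ be any section of $p/\Gm$ on $\tilde A\times\tilde A$
satisfying \eqref{e:tau}; one such section is $\sigma$, by Proposition \ref{p:p}. By
Lemma \ref{l:vertex} (2) for the product,
$\sigma'-\sigma_\lambda=c+\xi(x)+\eta(x')$. Comparing \eqref{e:sigma} with
\eqref{e:tau} gives
$$\eta(\psi y-\phi y)=\langle x,y\rangle,\qquad
\xi(\psi'y-\phi y)=\langle x',y\rangle$$
for all $\xi,\eta,y$. Hence $x=x'=0$, $\psi=\psi'=\phi$, and
$\cO(\sigma')\cong\cO(\sigma_\lambda)$.

Since $p$ is symmetric, we may take for $\sigma'$ the transpose of $\sigma_\lambda$.
Restricting to $B\times B\subset U(0)\times U(0)$, we find that $\lambda_B$ is
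symmetric. Next take $\sigma'=\sigma$. Since $\theta=\theta_0$ on $U(0)$, the bundle
$\cM$ is the pullback of $\cO(\theta)$ by the finite map $B\to P$. By Proposition
\ref{p:p}, $\cO(\theta)$ is defined on the whole model over $S$. It is ample on the
closed fiber, so it is ample (\cite{EGA} III, 4.7.1). Hence $\cM$ is ample, and
$\lambda$ is a polarization.

4. We have proved (A1), and, with Proposition \ref{p:A} (2), also (A2). For a section
$U\to A$, the zero locus is
$$U\times_AS=(U\times_Q\QS)\times_PS,$$
which is proper over $U$ by Lemma \ref{l:vor} (3). Its geometric fibers are finite,
because the fibers of $A$ satisfy (A3) by (F1). So it is finite over $U$. This is
(A3).
\end{proof}

\begin{para}\label{end}
We prove Theorem \ref{t:main}. The constructions of $\cA^{\alg}$ and $p$ do not
require $\cA$ to be split. By (K4), the properties required of them can be checked
after a finite \'etale extension of $R$. So Propositions \ref{p:A} (3) and
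\ref{p:lav} show that $\cA\mapsto\cA^{\alg}$ is a functor to polarizable log abelian
varieties, and that the completion of $\cA^{\alg}$ is naturally isomorphic to $\cA$.

Conversely, let $A$ be any polarizable log abelian variety over $S$, and put
$A'=\hat A^{\alg}$. By Lemma \ref{l:sec}, $\hat A(Z)=A(Z)$ for $Z\in\cC$. So (K3) gives
a natural homomorphism $\varepsilon\colon A'\to A$, which is the identity on
completions. It suffices to show that $\varepsilon$ is an isomorphism.

Let $a\in A(Z)$, and let $U\to Z$ be a map with $a|_U=0$. Then $U$ factors through the
zero locus of $a$, which lies in $\cC$ by (A3). So the corresponding section of $A'$
is zero. Hence $\varepsilon$ is injective.

For the surjectivity we may again extend $R$. So we may assume that $\hat A$ is split
and that the sequence $0\to G\to A\to Q\to0$ of (A2) exists over $S$. By (F2), this
$Q$ is the one of \ref{split}. The map $\varepsilon$ commutes with the projections to
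$Q$, since $Q(Z)=Q(Z_0)$. It therefore induces a monomorphism $G'\to G$ of semiabelian
schemes. These have the same closed fiber, hence the same relative dimension. So
$G'\to G$ is an isomorphism on each fiber, and is an isomorphism by flatness. Since
$A'\to Q$ is surjective, $\varepsilon$ is surjective. \qed
\end{para}

\begin{rem}
The theorem for polarized objects follows as well. Existence is Proposition
\ref{p:lav}. For uniqueness, let $p'$ be a biextension on $A$ with completion $\fp$.
Lemma \ref{l:sec}, applied to $A\times A$ and then to the $\Gl$-torsors on $Z$, gives
$p'(Z)=\fp(Z)$. So (K3) gives a map $\fp^{\alg}\to p'$, which induces $p\cong p'$.
\end{rem}

\end{document}
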